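\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\VectCon}{\mathbf{VectCon}}
\newcommand{\Rep}{\mathbf{Rep}^{\mathrm{fd}}_{\mathrm{sm}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
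\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Invariant Vector Bundles with Connection]{Invariant Vector Bundles with Connection on Drinfeld Symmetric Spaces over Arbitrary Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of any characteristic, and let $\Omega$ be its Drinfeld symmetric space of dimension $n-1\geq 1$. We prove that an $\OO$-coherent $\sD$-module on $\Omega$ becomes trivial on a Drinfeld covering if and only if its isomorphism class is fixed by a dense subgroup of $\SL_n(F)$. No finiteness, continuity, convergence or equivariant structure is assumed. This gives an intrinsic description of the bundles attached to smooth representations of $\SL_1(D)$, and extends Taylor's equivalence for $D^\times$ to every local field, with finiteness replaced by a condition on a single fibre.
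\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$ with uniformiser $\pi$ and residue field $\bF_q$ of characteristic $p$, an integer $n\geq 2$, and a complete extension $K$ of $\breve F$. Removing the $F$-rational hyperplanes from $\bP^{n-1}_K$ gives the Drinfeld symmetric space $\Omega$. Above it lie Drinfeld's coverings
\[
f_m\colon \sM_m\rightarrow\Omega\qquad(m\geq1).
\]
They are $\GL_n(F)$-equivariant torsors under $D^\times/(1+\Pi^m\OO_D)$, where $D$ is the central division $F$-algebra of invariant $1/n$ and $\Pi$ is a uniformiser of $D$. The space $\sM_m$ is a disjoint union, indexed by $\bZ$, of copies of a finite \'etale covering $\sN_m\to\Omega$. The stabiliser of $\sN_m$ in $\GL_n(F)$ is $G^0=\det^{-1}(\OO_F^\times)$.

For $F$ of characteristic $0$, Taylor \cite[Thm.~A]{Tay1} proved that
\[
\sH=\varinjlim_m\Hom_{D^\times}(-,f_{m,*}\OO_{\sM_m})\colon\Rep(D^\times)\rightarrow\VectCon^{\GL_n(F)}(\Omega)
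\]
embeds the finite-dimensional smooth representations of $D^\times$ fully faithfully into the equivariant vector bundles with integrable connection. He identified the image as the objects which are \emph{$G^0$-finite}: they satisfy a polynomial relation in $\oplus$ and $\otimes$ in $\VectCon^{G^0}(\Omega)$. When $K\supset F^{\mathrm{ab}}$ he also embedded $\Rep(\SL_1(D))$ into $\VectCon(\Omega)$, using a tower of geometrically connected components $\Sigma^m\subset\sM_m$ \cite[Thm.~C]{Tay1}. That theorem does not describe the image in terms of $\Omega$ alone.

We show that the hypotheses of finiteness, of an equivariant structure and of characteristic $0$ can be removed simultaneously. In every characteristic, $\VectCon(X)$ denotes the category of vector bundles with an action of the full sheaf $\sD_X$ of differential operators; in characteristic $p$ these are also called stratified bundles. For $\sV\in\VectCon(\Omega)$ put
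\[
\Stab(\sV)=\{g\in\GL_n(F)\mid g^*\sV\cong\sV\}.
\]
Call a subgroup $\Gamma\subset\GL_n(F)$ \emph{large} if the closure of $F^\times\Gamma$ contains $\SL_n(F)$. For example, $\SL_n(\bZ[1/p])$ is large for $F=\bQ_p$, and $\SL_n(\bF_q[t,t^{-1}])$ is large for $F=\bF_q((t))$.

\begin{theoremA}
For $\sV\in\VectCon(\Omega)$ the following are equivalent:
\begin{enumerate}
\item $\Stab(\sV)$ is large,
\item $\Stab(\sV)$ contains $\SL_n(F)$,
\item the pullback of $\sV$ to $\sN_m$ is a trivial $\sD$-module for some $m\geq1$.
\end{enumerate}
\end{theoremA}

Thus finiteness of the monodromy is a consequence of symmetry alone. This leads to the following classification. For $\Gamma\subset\GL_n(F)$ let
\[
\Gamma_D=\{(g,\delta)\in\Gamma\times D^\times\mid\det(g)=\Nrd(\delta)\},
\]
an extension of $\Gamma$ by $\SL_1(D)$. As in \cite{Tay1}, equivariant structures need not be continuous.

\begin{theoremB}
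Suppose that $K\supset F^{\mathrm{ab}}$. The functor of horizontal sections
\[
\Sol(\sV)=\varinjlim_m\,(f_m^*\sV)(\Sigma^m)^\nabla
\]
induces exact monoidal equivalences
\begin{enumerate}
\item from the full subcategory of $\VectCon(\Omega)$ of objects with large stabiliser to $\Rep(\SL_1(D))$,
\item for each large $\Gamma$, from the whole of $\VectCon^\Gamma(\Omega)$ to the category of finite-dimensional representations of the abstract group $\Gamma_D$ whose restriction to $\SL_1(D)$ is smooth.
\end{enumerate}
\end{theoremB}

Now let $E\subset M_n(F)$ be an unramified extension of $F$ of degree $n$, and let $z\in\Omega(K)$ be one of the fixed points of $E^\times$.

\begin{theoremC}
For all $F$ and $K$, the functor $\sH$ is exact, monoidal and fully faithful. An object $\sV\in\VectCon^{\GL_n(F)}(\Omega)$ lies in its essential image if and only if $E^\times$ acts smoothly on the fibre $\sV(z)$. In particular the essential image is closed under sub-quotients.
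\end{theoremC}

In characteristic $0$, $G^0$-finiteness immediately implies this condition on $\sV(z)$. In characteristic $p$ the finiteness criterion is false (Remark~\ref{rem:finite}).

The closest earlier work, besides \cite{Tay1}, is as follows. Ardakov and Wadsley \cite{AW} classified the torsion $G^0$-equivariant line bundles with connection for $n=2$. Taylor \cite{Tay2} showed that the image of $\sH$ also consists of the $G^0$-finite bundles without a given connection, and of Kohlhaase's Lubin--Tate bundles. Scholze and Weinstein \cite[Thm.~7.3.1]{SW} treated $\GL_n(F)$-equivariant finite \'etale coverings. All of these results assume characteristic $0$, a given group action, and some form of finiteness. Over local function fields, Linden \cite{Lin} has studied the sections of homogeneous bundles on $\Omega$.

\subsection*{The Proof of Theorem A}
There are three steps.

First, we need the Taylor series of $\sV$ to have a positive radius of convergence. This is automatic in characteristic $0$, but can fail in characteristic $p$ (Example~\ref{eg:divergent}). We show that a large stabiliser forces it. Otherwise, rescaling the Frobenius antecedents of $\sV$ would produce invariant Higgs fields at infinitely many scales, and a count of Jordan--H\"older factors rules this out. Frobenius antecedents and the degeneration of connections to Higgs fields are classical devices, due respectively to Christol--Dwork and to Deligne and Simpson.

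Second, the Taylor series give an action of small group elements, as in \cite{Pul}. By a theorem of Moore this extends to an action of the metaplectic covering of $\SL_n(F)$. We exclude a genuinely metaplectic action by computing a second Chern class on the Fargues--Fontaine curve. The link between $c_2$ and metaplectic groups is due to Deligne \cite{Del}, and its relevance to that curve is pointed out by Zhao \cite{Zha}.

Third, we move $\sV$ to the Lubin--Tate tower and descend it to $\bP^{n-1}$, where it must be trivial. This is the strategy used for finite coverings in \cite{SW}. In characteristic $0$, differential structures on the two towers are compared in \cite{Pan,DRC}. Once an action of $\SL_n(F)$ by Taylor series is given, the transfer in that characteristic is also an instance of descent for analytic de Rham stacks \cite{ABLRS}. We give a direct construction which works in every characteristic.

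\subsection*{Other Results}
Theorem A extends the Scholze--Weinstein theorem to all local fields, and to coverings which are merely isomorphic to their translates (Corollary~\ref{cor:covers}). In characteristic $0$, largeness cannot be weakened to Zariski density (Remark~\ref{rem:sharp}). We do not determine all subgroups for which the conclusion of Theorem A holds; in particular we say nothing about cocompact lattices.

\subsection*{Outline of the Paper}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:conv} proves convergence, and Section~\ref{sec:action} constructs the metaplectic action. Section~\ref{sec:tower} recalls the two towers and computes the Chern class. Section~\ref{sec:transfer} carries out the transfer, and Section~\ref{sec:main} deduces the theorems.

\section{Preliminary Notions}\label{sec:prelim}

We write $d=n-1$, $G=\SL_n(F)$, $H_1=1+\pi M_n(\OO_F)$, $D^1=\SL_1(D)$ and $D^1_m=D^1\cap(1+\Pi^m\OO_D)$. Let $C$ be a completed algebraic closure of $K$. Rigid spaces are viewed as adic spaces. \emph{Except in Lemma~\ref{lem:bc} and Section~\ref{sec:main}, we take $K=C$.}

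We use affine coordinates $x=(x_1,\dots,x_d)$ on $\Omega$. The sheaf $\sD_\Omega$ is free over $\OO_\Omega$ on the operators $\partial^{[k]}$, $k\in\bZ_{\geq0}^d$, given by $\partial^{[k]}x^l=\binom lk x^{l-k}$. A section of $\sV$ is \emph{horizontal} if it is killed by all $\partial^{[k]}$ with $k\neq0$. We call $\sV$ \emph{trivial} if it is generated by its global horizontal sections.

The space $\Omega$ is the increasing union of the geometrically connected, $\GL_n(\OO_F)$-stable affinoids
\[
U_m=\{[Z]\mid |L(Z)|\geq|\pi|^m|Z|\text{ for all unimodular linear forms }L\text{ over }\OO_F\},\qquad m\geq0.
\]

\subsection{Horizontal Sections}

\begin{lemma}\label{lem:hor}
Let $X$ be smooth and connected over $C$, and let $\sV\in\VectCon(X)$. Then $\sV(X)^\nabla$ injects into every fibre of $\sV$. A morphism in $\VectCon(X)$ which is bijective on one fibre is an isomorphism. If $X=\Omega$, then $\sV(\Omega)^\nabla=\sV(U_m)^\nabla$ for $m\gg0$.
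\end{lemma}

\begin{proof}
A horizontal section vanishing at a point has zero Taylor expansion there, so it is zero. The second claim follows by applying this to the determinant. Finally, the $\sV(U_m)^\nabla$ form a decreasing sequence of subspaces of one fibre.
\end{proof}

\begin{lemma}\label{lem:bc}
Let $K$ be arbitrary and $\sV\in\VectCon(\Omega)$. Then $C\otimes_K\sV(\Omega)^\nabla=\sV_C(\Omega_C)^\nabla$. Two objects of $\VectCon(\Omega)$ which are isomorphic over $C$ are isomorphic.
\end{lemma}

\begin{proof}
The map $C\otimes_K\sV(U_m)^\nabla\to\sV_C(U_{m,C})^\nabla$ is injective, so $\sV(U_m)^\nabla$ is finite-dimensional. A section of $\sV_C$ on $U_{m,C}$ lies in $B\,\widehat\otimes_K\sV(U_m)$ for some closed $K$-subspace $B\subset C$ of countable type. Expand it as $\sum b_i\otimes v_i$ in a Schauder basis $(b_i)$ of $B$. It is horizontal exactly when all the $v_i$ are, so the map is also surjective. Now let $m\to\infty$.

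For the last claim, the isomorphisms form a non-empty Zariski open subset of $C\otimes_K\Hom(\sV,\sV')$ by Lemma~\ref{lem:hor}, and $K$ is infinite.
\end{proof}

\subsection{Convergence}
For $\rho\in|C^\times|$ with $\rho<|\pi|^m$, the tube
\[
U_m(\rho)=\{(x,y)\in U_m\times U_m\mid|x-y|\leq\rho\}
\]
is the product of $U_m$ with a closed polydisc of radius $\rho$.

\begin{defn}
An object $\sV\in\VectCon(\Omega)$ is \emph{convergent} if for each $m$ there is such a $\rho=\rho_m$ for which $\sum_k(\partial^{[k]}v)(x)\,(y-x)^k$ converges on $U_m(\rho)$ for all $v\in\sV(U_m)$.
\end{defn}

By the Leibniz rule it suffices to test finitely many generators $v$. In characteristic $0$ every $\sV$ is convergent, because $\partial^{[k]}=\partial^k/k!$ and the $\partial_i$ are bounded operators on $\sV(U_m)$.

\begin{eg}\label{eg:divergent}
In characteristic $p$, take any $c_0,c_1,\ldots\in C$. There is an object $\OO e_1\oplus\OO e_2$ in which $e_1$ is horizontal and $e_2$ has Taylor series $e_2+\sum_jc_j(y_1-x_1)^{p^j}e_1$. It is fixed by all translations $x\mapsto x+b$ with $b\in F^d$. It is not convergent if $|c_j|^{1/p^j}$ is unbounded.
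\end{eg}

If $\sV$ is convergent, its Taylor series define a map $\eps\colon\mathrm{pr}_2^*\sV\to\mathrm{pr}_1^*\sV$ on $U_m(\rho_m)$. Two maps $a,b\colon T\to U_m$ with $|a-b|\leq\rho_m$ therefore give $\eps_{a,b}\colon b^*\sV\to a^*\sV$. These satisfy:
\begin{itemize}
\item[(E1)] $\eps_{a,a}=1$ and $\eps_{a,b}\,\eps_{b,c}=\eps_{a,c}$.
\item[(E2)] If $T$ is a smooth rigid space, then $\eps_{a,b}$ is $\sD_T$-linear.
\item[(E3)] If $g\in\GL_n(F)$ and $\phi\colon\sV\to g^*\sV$ is $\sD$-linear, then $a^*\phi\circ\eps_{a,b}=\eps_{ga,gb}\circ b^*\phi$ whenever $|a-b|$ is below a bound depending only on $\sV$, $g$ and $m$.
\end{itemize}
Indeed, the universal forms of these identities hold on the formal neighbourhood of the diagonal \cite[\S2]{BO}. Hence they hold on the tubes, which are smooth and connected.

Let $\eta\in U_0$ be the Gauss point. Its completed residue field $\bK$ is the completion of $C(x_1,\dots,x_d)$ for the Gauss norm. The $\partial^{[k]}$ act on $\bK$ with norm at most $1$, and act on $M=\bK\otimes_{\OO(U_0)}\sV(U_0)$ by the Leibniz rule. Say that $\sV$ is \emph{convergent at $\eta$} if $|\partial^{[k]}v|$ grows at most exponentially in $|k|$ for each $v\in M$.

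\begin{lemma}\label{lem:gauss}
If $g^*\sV$ is convergent at $\eta$ for all $g\in\GL_n(F)$, then $\sV$ is convergent.
\end{lemma}

\begin{proof}
A change of coordinates substitutes convergent power series without constant term into a Taylor series. So the Taylor series of $\sV$ in the coordinates $x$ have positive radius of convergence at every point $g\eta$. The affinoid $U_m$ is the preimage of a finite subcomplex of the Bruhat--Tits building. By Deligne's semistable model, its Shilov boundary lies in the finite set of points $g\eta$ given by the vertices of that subcomplex. Write $\sV(U_m)$ as a direct summand of a free module. The maximum principle then gives an exponential bound for $\partial^{[k]}v$ on all of $U_m$.
\end{proof}

\section{Automatic Convergence}\label{sec:conv}

\begin{prop}\label{prop:conv}
If $\sV\in\VectCon(\Omega)$ has large stabiliser, then $\sV$ is convergent.
\end{prop}

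The proof occupies this section. We may assume that $F$ has characteristic $p$ and that $\sV$ has rank $r\geq1$. Conjugates of large groups are large, so by Lemma~\ref{lem:gauss} it suffices to prove convergence at $\eta$. Put $\Gamma=\Stab(\sV)$. It contains $F^\times$, so its closure contains $F^\times G$.

Let $\bK_j=\bK^{p^j}$. The monomials $x^k$ with $k\in[0,p^j)^d$ form an orthonormal basis of $\bK$ over $\bK_j$. Each $g\in H_1$ acts on $\bK$ by pullback, isometrically, and $|gx_i-x_i|\leq|\pi|$. Taylor's formula gives $|gf-f|\leq|\pi||f|$ for $f\in\bK$. Taking $p^j$th powers,
\begin{equation}\label{eq:small}
|gf-f|\leq|\pi|^{p^j}|f|\qquad(g\in H_1,\ f\in\bK_j).
\end{equation}

\subsection{Two Lemmas}
For $1\leq i\leq d$ set $a_i=(d+i)p^{v_p(n)}$, so that $a_1<\dots<a_d<pa_1$. The matrix
\[
\diag\bigl((1+\pi^{d+1})^n,\dots,(1+\pi^{2d})^n,1\bigr)
\]
lies in $H_1\cap F^\times G$ and has distinct eigenvalues. By Hensel's lemma, a sufficiently close element $u\in\Gamma$ is $H_1$-conjugate to a nearby diagonal matrix. Since $H_1$ fixes $\eta$, we may replace $\sV$ by an $H_1$-translate and assume that
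\[
u\in\Gamma\cap H_1,\qquad ux_i=\alpha_ix_i,\qquad|\alpha_i-1|=|\pi|^{a_i}.
\]

\begin{lemma}\label{lem:scale}
For all $f\in\bK$, $g\in H_1$ and $j\geq1$,
\[
|gf-f|\leq\max\bigl(|\pi|^{-a_1p^j}|uf-f|,\ |\pi|^{p^j}|f|\bigr).
\]
\end{lemma}

\begin{proof}
Write $f=\sum_kx^kf_k$ with $k\in[0,p^j)^d$ and $f_k\in\bK_j$. No ratio of two distinct $a_i$ is a power of $p$. So for $k\neq0$,
\[
|\alpha^k-1|=\max_{k_i\neq0}|\pi|^{a_ip^{v_p(k_i)}}\geq|\pi|^{a_dp^{j-1}}>|\pi|^{a_1p^j}.
\]
As in \eqref{eq:small}, we have $|uf_k-f_k|\leq|\pi|^{a_1p^j}|f_k|$. Hence $|\alpha^kuf_k-f_k|\geq|\pi|^{a_1p^j}|f_k|$ for $k\neq0$. By orthogonality $|f-f_0|\leq|\pi|^{-a_1p^j}|uf-f|$. Now apply \eqref{eq:small} to $f_0$.
\end{proof}

Let $R$ be a valuation ring with fraction field $k$. A \emph{lattice} in a finite-dimensional $k$-vector space is the $R$-span of a basis. Finitely generated torsion-free $R$-modules are free. So a lattice meets any subspace in a direct summand, which is a lattice of that subspace. We need the following version of the Brauer--Nesbitt theorem.

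\begin{lemma}\label{lem:BN}
Suppose that a group $\Delta$ acts on $k$ preserving $R$, and that $k^\times=R^\times\cdot(k^\Delta)^\times$. Let $L,L'$ be stable lattices in a semilinear representation of $\Delta$. Then their reductions modulo the maximal ideal $\mathfrak m$ have the same Jordan--H\"older factors.
\end{lemma}

\begin{proof}
By the theory of elementary divisors, there are a basis $(e_i)$ of $L$ and $\lambda_i\in(k^\Delta)^\times$ such that $(\lambda_ie_i)$ is a basis of $L'$. As $\lambda$ runs through $(k^\Delta)^\times$, the images of $L\cap\lambda^{-1}L'$ in $L/\mathfrak mL$ and of $\lambda L\cap L'$ in $L'/\mathfrak mL'$ form finite stable filtrations. On each side, the graded piece at $\lambda$ is spanned by the basis vectors with $\lambda_iR=\lambda R$. Multiplication by $\lambda$ identifies the two pieces equivariantly.
\end{proof}

\subsection{Frobenius Antecedents}
Consider the pairs $(g,\phi)$ with $g\in\Gamma\cap H_1$ and $\phi\colon\sV\xrightarrow{\sim}g^*\sV$. They form a group $\Delta$, acting by pullback on $\bK$ and semilinearly on $M$.

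Let $M_j\subset M$ be the common kernel of the differential operators of order less than $p^j$ which kill $1$. It is a $\Delta$-stable $\bK_j$-subspace. Put $y_i=x_i^{p^j}$. The operators $\nabla_{j,i}=\partial_i^{[p^j]}$ define an integrable connection $\nabla_j=\sum_i\nabla_{j,i}\otimes dy_i$ on $M_j$, with zero $p$-curvature and with kernel $M_{j+1}$. Cartier's theorem and its proof \cite[Thm.~5.1]{Kat} give $M_j=\bK_j\otimes_{\bK_{j+1}}M_{j+1}$, together with the formulas
\begin{equation}\label{eq:cartier}
v=\sum_{k\in[0,p)^d}\frac{y^k}{k!}\,P_j(\nabla_j^kv),\qquad P_j=\sum_{k\in[0,p)^d}\frac{(-y)^k}{k!}\nabla_j^k\colon M_j\to M_{j+1}.
\end{equation}
The connection $\nabla_j$ is determined by $M_{j+1}$, so it commutes with $\Delta$.

Fix an $\OO_\bK$-lattice $\Lambda\subset M$ and use it to norm $M$. It is finite free over $\OO_{\bK_j}$, so $\Lambda_j=\Lambda\cap M_j$ is a lattice in $M_j$. Choose a basis $\mathbf e_j$ of $\Lambda_j$. It is orthonormal, because $|M|=|C|=|\bK_j|$. Write
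\[
\nabla_j\mathbf e_j=\mathbf e_j\Theta_j,\qquad\Theta_j=\sum_i\Theta_{j,i}\,d\log y_i,\qquad\Theta_{j,i}\in M_r(\bK_j),
\]
and put $|\Theta_j|=\max_i|\Theta_{j,i}|$.

\begin{lemma}\label{lem:theta}
If $|\Theta_j|\leq\beta^{p^j}$ for some $\beta\geq1$ and all $j$, then $\sV$ is convergent at $\eta$.
\end{lemma}

\begin{proof}
We may take $\beta=|c|^{-1}$ with $c\in\OO_C$. Each $\nabla_{j,i}$ has operator norm at most $\beta^{p^j}$ on $M_j$. So \eqref{eq:cartier} gives $c^{2d(p-1)p^j}\Lambda_j\subset\OO_{\bK_j}\Lambda_{j+1}$, and by induction
\[
c^{2dp^j}\Lambda\subset\OO_\bK\Lambda_j\subset\Lambda.
\]
For $|k|<p^j$ the operator $\partial^{[k]}$ preserves $\OO_\bK\Lambda_j$, so its norm on $M$ is at most $\beta^{2dp^j}$. For $k\neq0$, the least such $j$ gives the bound $\beta^{2dp|k|}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}
Suppose that the hypothesis of Lemma~\ref{lem:theta} fails. Choose $j_1<j_2<\cdots$ with
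\[
|\Theta_{j_\nu}|^{1/p^{j_\nu}}\to\infty,\qquad j_{\nu+1}-j_\nu\to\infty.
\]
Fix a non-principal ultrafilter on the indices $\nu$, and let ${}^*\bK$ be the corresponding ultrapower of the field $\bK$. For $s\geq0$ and $f=(f_\nu)\in{}^*\bK$ put
\[
Q_s(\nu)=p^{j_{\nu+s}},\qquad|f|_s=\lim_\nu|f_\nu|^{1/Q_s(\nu)}\in[0,\infty],
\]
the limit being taken along the ultrafilter. Then $R_s=\{|f|_s<\infty\}$ is a valuation ring containing $\bK$, with maximal ideal $\mathfrak m_s=\{|f|_s=0\}$. Let $k_s$ be its residue field.

Since $Q_s(\nu)/Q_{s-1}(\nu)\to\infty$, we have
\begin{equation}\label{eq:scales}
|f|_s<1\ \Longrightarrow\ f\in\mathfrak m_{s-1}.
\end{equation}
Thus $\mathfrak m_s\subset\mathfrak m_{s-1}\subset R_{s-1}\subset R_s$, and $\overline R_s=R_{s-1}/\mathfrak m_s$ is a valuation ring of $k_s$ with residue field $k_{s-1}$. The group $\Delta$ acts on all these rings. Because $|\bK|=|C|$, Lemma~\ref{lem:BN} applies to both $R_s$ and $\overline R_s$.

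A \emph{module over $k_s$} will mean a finite-dimensional $k_s$-vector space with a semilinear action of $\Delta$. One example is $M^{(s)}=k_s\otimes_\bK M$. For a second, let $J_g\in\GL_d(\OO_\bK)$ be the matrix of $g\in H_1$ on the forms $d\log x_i$. It satisfies $|J_g-1|\leq|\pi|$. Let $J_g^{(s)}$ be the sequence of matrices obtained by raising the entries of $J_g$ to the powers $Q_s(\nu)$. This cocycle defines a module $\Xi_s=k_s^d$ over $k_s$.

\medskip\noindent
\emph{Step 1. For $b,e\geq1$, the module $\Sym^b(\Xi_s^{\otimes e})$ has no non-zero invariant vector.}

Suppose $f\in R_s$ satisfies $|uf-f|_s=0$. Lemma~\ref{lem:scale} with $j=j_{\nu+s}+c$ gives $|gf-f|_s\leq|\pi|^{p^c}|f|_s$ for all $c\geq0$ and $g\in H_1$. So an element of $k_s$ fixed by $u$ is fixed by $\Delta$.

As $J_u=1$, the coordinates of an invariant vector are fixed by $u$, and hence by $\Delta$. The vector is therefore killed by the matrix $\Sym^b((J_g^{(s)})^{\otimes e})-1$ for every $g\in\Gamma\cap H_1$. The determinant of this matrix is the sequence $(\omega_g^{Q_s(\nu)})_\nu$, where
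\[
\omega_g=\det\bigl(\Sym^b(J_g^{\otimes e})-1\bigr)\in\bK.
\]
It is non-zero in $k_s$ as soon as $\omega_g\neq0$. The translation $t\colon x\mapsto x+(\pi,\dots,\pi)$ lies in $G\cap H_1$ and has $J_t=\diag(x_i/(x_i+\pi))$, so $\omega_t\neq0$. By continuity, $\omega_g\neq0$ for $g\in\Gamma$ near $t$.

\medskip\noindent
\emph{Step 2. If $A$ is a simple module over $k_s$, then every morphism $\theta\colon A\to A\otimes\Xi_s$ is zero.}

Let $\theta_1,\dots,\theta_d\in\End_{k_s}(A)$ be the components of $\theta$. The $e$th iterate of $\theta$ is an invariant element of $\End_{k_s}(A)\otimes\Xi_s^{\otimes e}$. The non-leading coefficients of its characteristic polynomial are invariant elements of the modules $\Sym^b(\Xi_s^{\otimes e})$, and vanish by Step 1. Hence every non-empty word in the $\theta_i$ is nilpotent. By Levitzki's theorem \cite[Thm.~2.1.7]{RR}, a semigroup of nilpotent matrices has a non-zero common kernel. So the submodule $\ker\theta$ is non-zero, and $\theta=0$.

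\medskip\noindent
\emph{Step 3. The module $M^{(s)}$ has non-isomorphic Jordan--H\"older factors $A,B$ such that $A$ embeds in $B\otimes\Xi_s$.}

An element $\gamma\in\Delta$ is a bounded operator on $M$. So its matrices $Z_{\gamma,j}\in\GL_r(\bK_j)$ in the bases $\mathbf e_j$ are bounded independently of $j$. The basis $(\mathbf e_{j_{\nu+s}})_\nu$ of ${}^*\bK\otimes_\bK M$ therefore spans a stable $R_s$-lattice. Let $N$ be its reduction. By Lemma~\ref{lem:BN}, applied with the second lattice $R_s\otimes_\bK M$, the modules $N$ and $M^{(s)}$ have the same Jordan--H\"older factors.

Since $\nabla_j$ commutes with $\gamma$,
\[
\Theta_jZ_{\gamma,j}+dZ_{\gamma,j}=Z_{\gamma,j}\,\gamma(\Theta_j),\qquad\text{where }|dZ_{\gamma,j}|\leq|Z_{\gamma,j}|.
\]
For large $\nu$ choose $\lambda_\nu\in C$ with $|\lambda_\nu\Theta_{j_{\nu+s}}|=1$. By the choice of the $j_\nu$, the element $\lambda=(\lambda_\nu)$ lies in $\mathfrak m_s$. Multiply the identity by $\lambda$ and reduce modulo $\mathfrak m_s$. The term $dZ$ disappears, so $\lambda\Theta$ defines a non-zero morphism $N\to N\otimes\Xi_s$. By d\'evissage there is a non-zero morphism $A\to B\otimes\Xi_s$ for some Jordan--H\"older factors $A,B$ of $N$. By Step 2, $A\not\cong B$.

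\medskip\noindent
\emph{Step 4. Counting.}

For $s\geq1$, the lattice $\overline R_s\otimes_\bK M$ of $M^{(s)}$ is stable and has reduction $M^{(s-1)}$. It induces a stable lattice in each factor of a composition series of $M^{(s)}$. Hence the length of $M^{(s)}$ is non-increasing in $s$, and is constant for $s\geq s_0$, say.

Let $s>s_0$. Then each Jordan--H\"older factor $A$ of $M^{(s)}$ has a simple reduction $\overline A$, which is independent of the lattice by Lemma~\ref{lem:BN}. Write $I_s$ for the set of isomorphism classes of Jordan--H\"older factors of $M^{(s)}$. Then $A\mapsto\overline A$ is a surjection $I_s\to I_{s-1}$.

Take $A,B$ as in Step 3. We have $|J_g^{(s)}-1|_s\leq|\pi|$, so by \eqref{eq:scales} the lattice $\overline R_s^{\,d}\subset\Xi_s$ has trivial reduction. Thus $B\otimes\Xi_s$ has a stable lattice with reduction $\overline B^{\oplus d}$. Intersecting it with $A$ gives $\overline A\hookrightarrow\overline B^{\oplus d}$, so $\overline A\cong\overline B$. Therefore $\#I_s>\#I_{s-1}$ for all $s>s_0$. This contradicts $\#I_s\leq r$, and proves Proposition~\ref{prop:conv}.\qed

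\section{The Metaplectic Action}\label{sec:action}

Let $\mu(F)$ be the group of roots of unity in $F$. It is finite cyclic, of order invertible in $C$.

\begin{thm}[Moore, Matsumoto \cite{Moo,Mat}]\label{thm:moore}
There is a topological central extension
\[
1\to\mu(F)\to\widehat G\to G\to1
\]
which maps continuously, over $G$, to every second countable locally compact central extension of $G$. For finite abelian $A$, pushout gives an isomorphism $\Hom(\mu(F),A)\cong\HH^2_{\mathrm{cts}}(G,A)$.
\end{thm}

\begin{defn}
Let $\sV$ be convergent. A $\widehat G$-equivariant structure on $\sV$ is \emph{strong} if for every $m$, all $h\in\widehat G$ sufficiently close to $1$ act over $U_m$ by $\eps_{hx,x}\colon\sV\to h^*\sV$.
\end{defn}

\begin{prop}\label{prop:strong}
If $\sV\in\VectCon(\Omega)$ has large stabiliser, then $\sV$ has a strong $\widehat G$-equivariant structure.
\end{prop}

\begin{proof}
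By Proposition~\ref{prop:conv}, $\sV$ is convergent. Choose $m_0$ such that $\End(\sV)=\End(\sV|_{U_m})$ for all $m\geq m_0$. For each $m$, all $h\in\GL_n(\OO_F)$ near $1$ satisfy $|hx-x|\leq\rho_m$ on $U_m$. For these $h$, the map $\eps_{hx,x}$ is an isomorphism $\sV\cong h^*\sV$ over $U_m$.

Let $g\in G$ and $m\geq m_0$. We can write $g=\gamma h$ with $\gamma\in\Stab(\sV)$ and $h$ as above, so $g^*\sV\cong\sV$ over $U_m$. Hence the spaces $\Hom(\sV|_{U_m},g^*\sV|_{U_m})$ for $m\geq m_0$ all have the same dimension. By Lemma~\ref{lem:hor} the restriction maps between them are bijective. So every isomorphism $\sV\cong g^*\sV$ over $U_{m_0}$ extends uniquely to an isomorphism over $\Omega$.

It follows that the group $\widetilde G$ of pairs $(g,\phi)$, with $g\in G$ and $\phi\colon\sV\xrightarrow{\sim}g^*\sV$, is an extension of $G$ by $\Aut(\sV)$. Extending $\eps_{hx,x}$ from $U_{m_0}$ defines a section $\sigma\colon H\to\widetilde G$ over a compact open subgroup $H\subset G$. It is a homomorphism by (E1). By uniqueness of the extension, for each $m$ we have $\sigma(h)=\eps_{hx,x}$ over $U_m$ when $h$ is near $1$.

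By (E3), after shrinking $H$, the group $\sigma(H)$ centralises $\Aut(\sV)$. Moreover, for $\tilde g=(g,\phi)\in\widetilde G$,
\[
\tilde g\,\sigma(h)\,\tilde g^{-1}=\sigma(ghg^{-1})\qquad\text{for all $h$ near $1$},
\]
since by (E3) the two sides agree on one fibre. So $\widetilde G$ has a group topology for which $\sigma$ is an isomorphism onto an open subgroup.

The centraliser of $\Aut(\sV)$ in $\widetilde G$ is open and normal. It therefore surjects onto $G$, whose proper normal subgroups are finite. Take the subgroup of this centraliser generated by $\sigma(H)$ and by lifts of representatives of the countable set $G/H$. It is a second countable locally compact central extension of $G$. Theorem~\ref{thm:moore} now gives a continuous homomorphism $\widehat G\to\widetilde G$ over $G$. This sends a neighbourhood of $1$ into $\sigma(H)$, so it is a strong equivariant structure.
\end{proof}

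\section{The Drinfeld and Lubin--Tate Towers}\label{sec:tower}

\subsection{The Space at Infinite Level}
For a diamond $T$ over $\Spd C$, let
\[
X_T=(T\times_{\bF_q}\Spd F)/\varphi_T^{\bZ}
\]
be the diamond of the relative Fargues--Fontaine curve, where $\varphi_T$ is the absolute $q$-Frobenius. Let $i\colon T\to X_T$ be the divisor defined by $F\subset C$. We write $X_C$ for $X_{\Spd C}$.

We use the following known facts. In characteristic $0$, see \cite[\S\S6--7]{SW}. For the isomorphism of the towers in equal characteristic see \cite{FGL}, and for the equal characteristic form of (T4) see \cite{Har}. The perfectoid Lubin--Tate space and its determinant are constructed for all $F$ in \cite[\S2]{Wei}.

\begin{itemize}
\item[(T1)] The diamond $\sM_\infty=\varprojlim\sM_m$ is, equivariantly for $\GL_n(F)\times D^\times$, the perfectoid Lubin--Tate space. It is a pro-\'etale $D^\times$-torsor over $\Omega$, and a pro-\'etale $\GL_n(F)$-torsor over $\bP^d$ through the Gross--Hopkins period map.
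\item[(T2)] There is a determinant map $\sM_\infty\to\underline{F^\times}$ to the Lubin--Tate tower of height one. The pair $(g,\delta)$ acts on the target by $\det(g)\Nrd(\delta)^{-1}$. The fibres are defined over the completion of $F^{\mathrm{ab}}$.
\end{itemize}
Let $\Sigma^\infty$ be one fibre. We obtain a $D^1$-torsor $f\colon\Sigma^\infty\to\Omega$ and a $G$-torsor $f_{\LT}\colon\Sigma^\infty\to\bP^d$. For a compact open subgroup $H\subset G$, the quotient $\Sigma^\infty/H$ is a rigid space, \'etale over $\bP^d$.
\begin{itemize}
\item[(T3)] The preimages of the closed polydiscs in the open Lubin--Tate disc exhaust $\Sigma^\infty$. We call these preimages \emph{standard}. A standard set $S$ is affinoid perfectoid and $\SL_n(\OO_F)$-stable. For open $H\subset\SL_n(\OO_F)$ the quotient $S/H$ is affinoid, and $\varinjlim_H\OO(S/H)$ is dense in $\OO(S)$.
\item[(T4)] Let $\mathbb V$ be the rational Tate module. It is an $F$-local system of rank $n$ on $\bP^d$ associated with the $G$-torsor $f_{\LT}$. On the relative curve over $\bP^d$ there is an exact sequence
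\[
0\to\mathbb V\otimes_F\OO\to\OO(1/n)\to i_*\OO_{\bP^d}(1)\to0.
\]
This is to be read after pullback to each perfectoid space over $\bP^d$.
\end{itemize}

Put $\Sigma^m=\Sigma^\infty/D^1_m$. By (T2), $\sM_m$ is a disjoint union of translates of $\Sigma^m$, and each of $D^\times$ and $\GL_n(F)$ permutes these transitively.

\begin{lemma}\label{lem:conn}
The space $\Sigma^m$ is connected.
\end{lemma}

\begin{proof}
It is finite \'etale over $\Omega$, so it has finitely many components. Each is $G$-stable, because $G$ has no proper subgroup of finite index. The preimage of a component in $\Sigma^\infty$ therefore descends to an open and closed subset of $\bP^d$.
\end{proof}

\subsection{The Metaplectic Obstruction}

\begin{prop}\label{prop:nolift}
Let $\ell$ be a prime, and let $\widehat G_\ell$ be the pushout of $\widehat G$ along a surjection $\mu(F)\to\bF_\ell$. Then the $G$-torsor $\Sigma^\infty\to\bP^d$ does not lift to a $\widehat G_\ell$-torsor.
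\end{prop}

\begin{proof}
Here $\ell$ is invertible in $F$ and $\mu_\ell\subset F$. Fix an isomorphism $\mu_\ell\cong\bF_\ell$. All cohomology below has coefficients in $\bF_\ell$. For locally spatial diamonds it may be computed in the \'etale or in the $v$-topology \cite[\S14]{Sch}.

By Theorem~\ref{thm:moore}, the class of $\widehat G_\ell$ spans $\HH^2_{\mathrm{cts}}(G)$. Its image in $\HH^2(\bP^d)$ is the obstruction to lifting. Let $P\subset\bP^d$ be a line, viewed as a diamond. It suffices to show that $\HH^2_{\mathrm{cts}}(G)\to\HH^2(P)$ is non-zero. We do so by computing in two ways the second Chern class of the bundle $\sE'=\mathbb V\otimes_F\OO$ on $X_P$.

The functor $T\mapsto X_T$ on $v$-sheaves over $P$ preserves fibre products and coverings. It therefore defines a morphism of $v$-topoi $\tau\colon X_P\to P$, with $\tau\circ i=\mathrm{id}$. Put
\[
\kappa=c_1(\OO_P(1))\in\HH^2(P),\qquad\xi=c_1(\OO_{X_C}(1))\in\HH^2(X_C).
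\]

\medskip\noindent
\emph{Step 1. The class $\xi\cup\tau^*\kappa\in\HH^4(X_P)$ is non-zero.}

The Picard group of the Fargues--Fontaine curve is freely generated by $\OO(1)$ \cite{FF}. So $\xi\neq0$, by the Kummer sequence.

The projection $\psi\colon X_P\to X_C$ is, \'etale locally on $X_C$, a base change of $P\to\Spd C$. In particular it is quasi-compact and quasi-separated. The stalks of $R\psi_*\bF_\ell$ are thus the cohomology of projective lines over geometric points $\mathrm{Spa}(C',C'^+)$ with $C'\supset C$ \cite[Prop.~14.9]{Sch}. This agrees with the algebraic \'etale cohomology, also when $\ell=p$ \cite[Thm.~3.7.2]{Hub}. Therefore
\[
(1,\tau^*\kappa)\colon\bF_\ell\oplus\bF_\ell[-2]\to R\psi_*\bF_\ell
\]
is an isomorphism, and cup product with $\tau^*\kappa$ is injective on $\HH^2(X_C)$.

\medskip\noindent
\emph{Step 2. We have $c_2(\sE')=\xi\cup\tau^*\kappa$.}

Let $\sE=\OO(1/n)$. A $C$-point of $P$ gives an injection $\OO^n\to\sE$ on $X_C$. Since $\sE$ is stable of degree $1$, the subsheaf $\OO^{n-1}$ is saturated, with quotient $\OO(1)$. So $c_1(\sE)=\xi$ and $c_2(\sE)=0$. Also $\det\sE'$ is trivial, because the structure group of $\mathbb V$ is $G$.

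Consider the smooth $F$-stack of maps $\sE'\to\sE$ between rank $n$ bundles which have corank at most $1$ everywhere. It is the quotient of an open subset of the $n\times n$ matrices by $\GL_n\times\GL_n$. The degeneracy locus is a smooth divisor, on which the kernel is a line bundle $\sR$. Write $i$ also for the inclusion of this divisor. Approximating the stack by smooth varieties, the Riemann--Roch theorem without denominators \cite[\S15.3]{Ful} gives
\[
c_1(\sE)-c_1(\sE')=i_*1,\qquad c_2(\sE)-c_2(\sE')=c_1(\sE')\cup i_*1-i_*c_1(\sR).
\]
Here the Gysin map is induced by a morphism $i_*\bF_\ell\to\bF_\ell[2]$ in the derived category.

By (T4), $X_P$ maps to this stack, and the preimage of the divisor is $i\colon P\to X_P$. We pull back the morphism $i_*\bF_\ell\to\bF_\ell[2]$ and the two identities. On $P$ we have the exact sequence
\[
0\to\sR\to i^*\sE'\to i^*\sE\to\OO_P(1)\to0,
\]
whose middle terms have trivial determinant. So $\sR\cong\OO_P(1)$. Hence $i_*1=\xi$, and by the projection formula
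\[
c_2(\sE')=i_*\kappa=i_*(i^*\tau^*\kappa)=\xi\cup\tau^*\kappa.
\]

\medskip\noindent
\emph{Step 3. Conclusion.}

The bundle $\sE'$ is pulled back along the map $X_P\to[\Spd F/\underline G]$ which classifies the torsor $\tau^*(\Sigma^\infty|_P)$. The Galois cohomology $\HH^*(F)$ is finite-dimensional and vanishes above degree $2$. The descent spectral sequence therefore gives a K\"unneth isomorphism
\[
\HH^*([\Spd F/\underline G])=\HH^*_{\mathrm{cts}}(G)\otimes\HH^*(F).
\]
So $c_2(\sE')$ is a sum of classes $\tau^*\alpha\cup\beta$, where $\beta\in\HH^{4-a}(F)$, the class $\alpha$ lies in the image of $\HH^a_{\mathrm{cts}}(G)\to\HH^a(P)$, and $a\geq2$. Now $\HH^a(P)=0$ for $a>2$, and $c_2(\sE')\neq0$ by Steps 1 and 2. So $\HH^2_{\mathrm{cts}}(G)\to\HH^2(P)$ is non-zero.
\end{proof}

\section{Transfer between the Towers}\label{sec:transfer}

Let $\OO^{\sm}\subset\OO_{\Sigma^\infty}$ be the subsheaf of functions which locally come from some $\Sigma^\infty/H$. These quotients are \'etale over $\bP^d$, so $\sD^{\sm}=\OO^{\sm}\otimes_{f_{\LT}^{-1}\OO}f_{\LT}^{-1}\sD_{\bP^d}$ is a sheaf of rings. Let $S'$ be a quasi-compact open subset of $\Sigma^\infty$ stable under a compact open subgroup $H$. Galois theory gives $\OO^{\sm}(S')^H=\OO(S'/H)$, and similarly for the pullback of any vector bundle on $S'/H$. We identify sufficiently small open subgroups of $\widehat G$ with their images in $G$.

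\begin{defn}
A $\widehat G$-equivariant $\sD^{\sm}$-module $\sF$ is \emph{smooth} if for each standard $S$ there is a small open subgroup $H$ such that $\sF|_S$ is, $H$-equivariantly, the pullback of an object of $\VectCon(S/H)$.
\end{defn}

Smooth modules are closed under tensor products and duals. By the remark on Galois theory, they are also closed under equivariant direct summands.

\begin{lemma}\label{lem:descent}
Let $\sF$ be smooth, with $\mu(F)$ acting trivially. Let $W$ be its space of $G$-invariant horizontal global sections. Then $\sF=\OO^{\sm}\otimes_CW$.
\end{lemma}

\begin{proof}
The map $f_{\LT}$ is open and $\bP^d$ is quasi-compact, so some standard $S$ surjects onto $\bP^d$. Let $\sF|_S$ come from $\sF_H\in\VectCon(S/H)$. We have
\[
S/H\times_{\bP^d}S/H=\bigsqcup_{g\in H\backslash G/H}(S\cap g^{-1}S)/(H\cap g^{-1}Hg).
\]
The action of $g$ identifies the two pullbacks of $\sF_H$ to $S\cap g^{-1}S$. This identification is equivariant for $H\cap g^{-1}Hg$, so it descends to the quotient. We obtain a $\sD$-linear descent datum, whose cocycle condition is the associativity of the action.

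By faithfully flat descent \cite[Thm.~3.1]{BG}, $\sF_H$ comes from some $\sF_0\in\VectCon(\bP^d)$. As $GS=\Sigma^\infty$, the module $\sF$ is equivariantly the pullback of $\sF_0$. By GAGA, $\sF_0$ is algebraic. Hence it is trivial: in characteristic $0$ because $\bP^d$ is simply connected, and in characteristic $p$ by \cite[Thm.~2.2]{Gie}.
\end{proof}

\begin{lemma}\label{lem:genuine}
The group $\mu(F)$ acts trivially on every smooth module.
\end{lemma}

\begin{proof}
Otherwise, passing to a direct summand, there is a smooth $\sF\neq0$ on which $\mu(F)$ acts by a character $\chi$ of order $N>1$. By Lemma~\ref{lem:descent}, $\sF\otimes\sF^\vee=\OO^{\sm}\otimes_CW$. Evaluating at a $C$-point shows that $W$ is a matrix algebra. An idempotent of rank one in $W$ cuts out a smooth summand $\sL\subset\sF$ of rank one. By Lemma~\ref{lem:descent} again, $\sL^{\otimes N}$ has a $G$-invariant generator.

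Choose a prime $\ell\mid N$. The $\ell$th roots of this generator in $\sL^{\otimes N/\ell}$ form a $\mu_\ell$-torsor $Y\to\Sigma^\infty$ with an action of $\widehat G$. This action is continuous, since over each standard $S$ the torsor is $H$-equivariantly pulled back from some $S/H$. The group $\mu(F)$ acts on $Y$ through the surjection $\chi^{N/\ell}\colon\mu(F)\to\mu_\ell$. So $Y\to\bP^d$ is a $\widehat G_\ell$-torsor lifting $\Sigma^\infty$, contrary to Proposition~\ref{prop:nolift}.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $\sV\in\VectCon(\Omega)$ be convergent, with a strong $\widehat G$-equivariant structure. Then $\sV$ becomes trivial on $\Sigma^m$ for some $m$.
\end{prop}

\begin{proof}
\emph{Step 1. A $\sD^{\sm}$-module inside $f^*\sV$.}
Let $S$ be standard. It is quasi-compact, so $f(S)\subset U_k$ for some $k$. By (T3) we can approximate the functions $x_i\circ f$ arbitrarily well by functions on the quotients $S/H$. This gives maps $a\colon S/H\to U_k$ for which $|a-f|\leq\rho_k$ on $S$, with $|a-f|$ as small as we wish. Define
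\[
\sV^{\sm}|_S=\eps_{f,a}(\OO^{\sm}\otimes a^*\sV)\subset f^*\sV|_S,
\]
with the $\sD^{\sm}$-module structure coming from $a^*\sV\in\VectCon(S/H)$.

For a second approximation $a'$ we have $\eps_{f,a'}=\eps_{f,a}\,\eps_{a,a'}$. The map $\eps_{a,a'}$ is defined at finite level, and is $\sD$-linear by (E2). So the definition is independent of $a$. It therefore glues to a $\sD^{\sm}$-module $\sV^{\sm}$ on $\Sigma^\infty$, with $\OO\otimes_{\OO^{\sm}}\sV^{\sm}=f^*\sV$.

\medskip\noindent
\emph{Step 2. The module $\sV^{\sm}$ is smooth.}
Let an element of $\widehat G$ act on $\sV$ by $(g,\phi)$. Choose a standard $S'\supset gS$, and sufficiently good approximations $a$ on $S$ and $a'$ on $S'$. Since $gf=fg$, (E1) and (E3) give
\[
f^*\phi\circ\eps_{f,a}=\eps_{fg,\,a'g}\circ(\eps_{a'g,\,ga}\circ a^*\phi).
\]
The map in brackets is defined at finite level and is $\sD$-linear. So the action of $\widehat G$ on $f^*\sV$ makes $\sV^{\sm}$ an equivariant $\sD^{\sm}$-module.

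For $h$ near $1$ we have $ah=a$. Because the action is strong, $h$ acts on $f^*\sV|_S$ by $\eps_{fh,f}$. The identity $\eps_{fh,f}\,\eps_{f,a}=\eps_{fh,ah}$ then says that $\eps_{f,a}$ is $h$-equivariant. Thus $\sV^{\sm}$ is smooth.

By Lemmas~\ref{lem:genuine} and~\ref{lem:descent}, $f^*\sV=\OO\otimes_CW$, where $W$ is the space of $G$-invariant horizontal sections of $\sV^{\sm}$. It remains to show that each $w\in W$ is the pullback of a horizontal section of $f_m^*\sV$ on some $\Sigma^m$.

\medskip\noindent
\emph{Step 3. The section $w$ is fixed by some $D^1_m$.}
Fix a standard $S$ with $GS=\Sigma^\infty$. For small $H$ we can write $w|_S=\eps_{f,a}(w_0)$, where $w_0$ is a horizontal section of $a^*\sV$ on $S/H$. Consider the identity $w_0(y)=\eps_{a(y),a(y')}\,w_0(y')$ on the smooth affinoid
\[
\{(y,y')\in S/H\times S/H\mid|a(y)-a(y')|\leq\rho_k\}.
\]
It holds on the formal neighbourhood of the diagonal. So it holds on the union $\sT$ of the connected components meeting the diagonal. By (E1),
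\begin{equation}\label{eq:parallel}
w(y)=\eps_{f(y),f(y')}\,w(y')
\end{equation}
on the preimage of $\sT$ in $\Sigma^\infty\times\Sigma^\infty$. This preimage is an open neighbourhood of the diagonal of $S$.

The action of $D^1$ is continuous and $S$ is quasi-compact. So there is an $m$ such that $(y,\delta y)$ lies in this neighbourhood for all $y\in S$ and $\delta\in D^1_m$. As $f\delta=f$, equation \eqref{eq:parallel} shows that $\delta w=w$ on $S$. Both sides are $G$-invariant, so $\delta w=w$ everywhere.

\medskip\noindent
\emph{Step 4. The section $w$ is analytic and horizontal on $\Sigma^m$.}
By Step 3, $w$ descends to a section of $f_m^*\sV\otimes\widehat\OO$ on $\Sigma^m$, where $\widehat\OO$ is the structure sheaf of the $v$-site. Fix $y'\in S(C)$ in \eqref{eq:parallel}. The map $\Sigma^\infty\to\Sigma^m$ is open. So on a non-empty open subset $B\subset\Sigma^m$, the section $w$ agrees with the analytic section $y\mapsto\eps_{f_m(y),f(y')}\,w(y')$, which is horizontal by (E2).

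In characteristic $0$, sections of $\widehat\OO$ on a smooth rigid space are analytic \cite[Thm.~8.2.3]{KL}. In characteristic $p$, they are the functions on the completed perfection. Since the $x_i$ are \'etale coordinates on $\Sigma^m$, there is then a unique expansion
\[
w=\sum_{t\in(\bZ[1/p]\cap[0,1))^d}x^tw_t,\qquad w_t\in(f_m^*\sV)(\Sigma^m),
\]
compatible with restriction to open subsets. For $t\neq0$ the section $w_t$ vanishes on $B$, and hence everywhere by Lemma~\ref{lem:conn}.

So in both cases $w$ is analytic. The sections $\partial^{[l]}w$ with $l\neq0$ vanish on $B$, and hence on $\Sigma^m$.
\end{proof}

\section{Main Theorems}\label{sec:main}

We return to an arbitrary complete extension $K$ of $\breve F$.

\begin{proof}[Proof of Theorem A]
Clearly (2) implies (1).

Assume (1). By Propositions~\ref{prop:conv}, \ref{prop:strong} and~\ref{prop:trivial}, $\sV_C$ becomes trivial on some $\Sigma^m$. It is then trivial on $\sN_{m,C}$, which is a finite disjoint union of $D^\times$-translates of $\Sigma^m$. By Lemma~\ref{lem:bc}, applied to $\sV\otimes f_{m,*}\OO_{\sN_m}$, the horizontal sections on $\sN_{m,C}$ are spanned by those on $\sN_m$. This gives (3).

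Assume (3), and put $W=(f_m^*\sV_C)(\Sigma^m)^\nabla$. By Galois descent, $\sV_C=(W\otimes_Cf_{m,*}\OO_{\Sigma^m})^{D^1}$. The group $G$ acts on the right-hand side through its action on $\Sigma^m$. So $g^*\sV_C\cong\sV_C$ for all $g\in G$, and (2) follows from Lemma~\ref{lem:bc}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By (T2) and Lemma~\ref{lem:conn}, $\Sigma^m\to\Omega$ is a geometrically connected Galois covering over $K$, with group $D^1/D^1_m$. For any subgroup $\Gamma\subset\GL_n(F)$, the group $\Gamma_D/D^1_m$ acts on $\Sigma^m$, and Galois descent gives a monoidal equivalence
\[
\VectCon^\Gamma(\Omega)\simeq\VectCon^{\Gamma_D/D^1_m}(\Sigma^m).
\]
The functor $W\mapsto W\otimes_K\OO$ identifies the finite-dimensional representations of $\Gamma_D/D^1_m$ with those objects on the right which are trivial as $\sD$-modules. Its inverse takes horizontal sections.

Letting $m$ grow, we see that $\Sol$ identifies the objects of $\VectCon^\Gamma(\Omega)$ which are trivial on some $\Sigma^m$ with the representations of $\Gamma_D$ which are smooth on $D^1$. For $\Gamma=1$, Theorem A says that these objects are the ones with large stabiliser. For large $\Gamma$, it says that they are all the objects.
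\end{proof}

\begin{proof}[Proof of Theorem C]
Let $V\in\Rep(D^\times)$. For large $m$ we have $f_m^*\sH(V)=V^*\otimes_K\OO_{\sM_m}$, so $\sH$ is exact and monoidal. For $\sV\in\VectCon^{\GL_n(F)}(\Omega)$, define a smooth representation of $D^\times$ by
\[
\Phi(\sV)=\varinjlim_m\,(f_m^*\sV)(\sM_m)^{\nabla,\GL_n(F)}=\varinjlim_m\,(f_m^*\sV)(\sN_m)^{\nabla,G^0}.
\]
By Lemma~\ref{lem:bc}, $\Phi$ commutes with extension of scalars to $C$. The group $\GL_n(F)$ is transitive on the components of $\sM_{m,C}$. So $\Phi(\sV)$ is finite-dimensional and $\Phi(\sH(V))=V^*$. It follows that $\sH$ is fully faithful. Moreover, $\sV$ is in the essential image exactly when $\Phi(\sV)\otimes_K\OO_{\sM_m}\to f_m^*\sV$ is an isomorphism for large $m$. This can be checked over $C$, so we may assume $K=C$.

Take $\Gamma=\GL_n(F)$ and $W=\Sol(\sV)$. The projection $\Gamma_D\to D^\times$ is surjective with kernel $G$, and $\Sol(\sH(V))$ is the inflation of $V^*$. By Theorem B, we must show that $W$ is inflated from a smooth representation of $D^\times$ if and only if $E^\times$ acts smoothly on $\sV(z)$.

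Lift $z$ to $\tilde z\in\Sigma^\infty(C)$. For $t\in E^\times$ there is a unique $\iota(t)\in D^\times$ such that $(t,\iota(t))$ fixes $\tilde z$. The homomorphism $\iota$ is continuous, and $\Nrd\iota(t)=N_{E/F}(t)$ by (T2). Evaluation at $\tilde z$ is an isomorphism $W\to\sV(z)$, carrying the action of $(t,\iota(t))$ to that of $t$. This proves the ``only if'' direction.

Conversely, suppose that $1+\pi^k\OO_E$ acts trivially on $\sV(z)$, and choose $m$ such that $D^1_m$ acts trivially on $W$. For $t$ of norm one and close to $1$, the element $(t,1)=(t,\iota(t))(1,\iota(t))^{-1}$ acts trivially on $W$. So the kernel of the action of $G$ is infinite, and is therefore all of $G$. Thus $W$ is a representation of $D^\times$. Its kernel contains $D^1_m\cdot\iota(1+\pi^k\OO_E)$. This subgroup is compact and has finite index in $\OO_D^\times$, so it is open.
\end{proof}

\begin{remark}\label{rem:finite}
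Let $F$ have characteristic $0$ and let $\sV$ be $G^0$-finite. Then $\sV(z)$ is a finite object among representations of $\OO_E^\times$, so it factors through a finite quotient \cite[\S5]{Tay1}. It is smooth, because subgroups of finite index in $\OO_E^\times$ are open. So Theorem C recovers the essential surjectivity in \cite[Thm.~A]{Tay1} for $n\geq2$.

If $F$ has characteristic $p$, there are discontinuous homomorphisms $\lambda\colon F^\times\to\bF_p$. Let $g\in\GL_n(F)$ act on $\OO_\Omega^2$ through $\left(\begin{smallmatrix}1&\lambda(\det g)\\0&1\end{smallmatrix}\right)$. This object is finite, since $\bZ/p\bZ$ has only finitely many indecomposable representations. By Theorem C it is not in the essential image of $\sH$.
\end{remark}

\begin{cor}\label{cor:covers}
Let $K=C$, and let $h\colon Z\to\Omega$ be a connected finite \'etale covering. Suppose that $\gamma^*Z\cong Z$ over $\Omega$ for all $\gamma$ in a large subgroup. Then $Z\cong\Sigma^m/N$ for some $m$ and some subgroup $N\subset D^1/D^1_m$.
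\end{cor}

\begin{proof}
By Theorem A, $h_*\OO_Z$ becomes trivial on some $\Sigma^m$. So $Z\times_\Omega\Sigma^m$ has $\deg h$ connected components, each mapping isomorphically to $\Sigma^m$. Hence $Z$ is dominated by the Galois covering $\Sigma^m$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $F$ have characteristic $0$. Extensions of $\OO$ by $\OO$ in $\VectCon(\Omega)$ are classified by $\HH^1_{\mathrm{dR}}(\Omega)$. By \cite{SS}, this is the space of distributions of total mass zero on the set of $F$-rational hyperplanes. The difference of the normalised Haar distributions on two $H_1$-orbits gives a non-split extension $\sV$ with $H_1\subset\Stab(\sV)$. Then
\[
\bigoplus_{g\in\GL_n(\OO_F)/H_1}g^*\sV
\]
is fixed up to isomorphism by $\GL_n(\OO_F)$. It is not semisimple, so no finite \'etale covering trivialises it. Thus a Zariski dense stabiliser, or even an open one, is not enough in Theorem A.
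\end{remark}

\begin{thebibliography}{ABLRS}

\bibitem[ABLRS]{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

\bibitem[AW]{AW} K.~Ardakov and S.~Wadsley, \emph{Equivariant line bundles with connection on the $p$-adic upper half plane}, arXiv:2309.05462.

\bibitem[BG]{BG} S.~Bosch and U.~G\"ortz, \emph{Coherent modules and their descent on relative rigid spaces}, J. Reine Angew. Math. 495 (1998).

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Del]{Del} P.~Deligne, \emph{Extensions centrales de groupes alg\'ebriques simplement connexes et cohomologie galoisienne}, Publ. Math. IH\'ES 84 (1996).

\bibitem[DRC]{DRC} G.~Dospinescu and J.~E.~Rodr\'iguez Camargo, \emph{A Jacquet--Langlands functor for $p$-adic locally analytic representations}, arXiv:2411.17082.

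\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[FGL]{FGL} L.~Fargues, A.~Genestier and V.~Lafforgue, \emph{L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld}, Progr. Math. 262, Birkh\"auser, 2008.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gie]{Gie} D.~Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).

\bibitem[Har]{Har} U.~Hartl, \emph{Period spaces for Hodge structures in equal characteristic}, Ann. of Math. 173 (2011).

\bibitem[Hub]{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[Kat]{Kat} N.~Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).

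\bibitem[KL]{KL} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

\bibitem[Lin]{Lin} G.~Linden, \emph{Equivariant vector bundles on the Drinfeld upper half space over a local field of positive characteristic}, arXiv:2304.03166.

\bibitem[Mat]{Mat} H.~Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).

\bibitem[Moo]{Moo} C.~C.~Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).

\bibitem[Pan]{Pan} L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves II}, arXiv:2209.06366.

\bibitem[Pul]{Pul} A.~Pulita, \emph{Infinitesimal deformation of $p$-adic differential equations on Berkovich curves}, arXiv:0802.1945.

\bibitem[RR]{RR} H.~Radjavi and P.~Rosenthal, \emph{Simultaneous triangularization}, Springer, 2000.

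\bibitem[Sch]{Sch} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SS]{SS} P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).

\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

\bibitem[Tay1]{Tay1} J.~Taylor, \emph{Equivariant vector bundles with connection on Drinfeld symmetric spaces}, arXiv:2406.14543.

\bibitem[Tay2]{Tay2} J.~Taylor, \emph{The categories of Lubin--Tate and Drinfeld bundles}, arXiv:2503.24221.

\bibitem[Wei]{Wei} J.~Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016).

\bibitem[Zha]{Zha} Y.~Zhao, \emph{\'Etale metaplectic covers of reductive group schemes}, arXiv:2204.00610.

\end{thebibliography}

\end{document}
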